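# The two-sided ideals of U(sl(∞)), U(o(∞)) and U(sp(∞))

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all two-sided ideals in the enveloping algebras of $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$. Every proper ideal is, in a unique way, an irredundant finite intersection of primitive ideals. Ideals satisfy the ascending chain condition and the identity $IJ=I\cap J$, and there are countably many of them. For $\mathfrak{sl}(\infty)$ and $\mathfrak o(\infty)$ every ideal is integrable. This solves three problems and proves a conjecture of Penkov and Petukhov. It also completes the classification of ideals in the enveloping algebras of all locally simple Lie algebras.

## 1. Introduction

The ground field $\mathbb F$ is algebraically closed of characteristic zero. Ideals are two-sided, and the whole algebra counts as an ideal. A *locally simple* Lie algebra is the union of a strictly increasing chain of finite-dimensional simple Lie algebras $\mathfrak g_N$. An ideal of its enveloping algebra is *integrable* if it is the annihilator of a module that is locally finite over every $\mathfrak g_N$. It has *finite type* if its intersection with every $U(\mathfrak g_N)$ has finite codimension.

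### Previous results

Penkov and Petukhov [PP1] proved that all nonzero ideals have finite type unless the Lie algebra is $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ or $\mathfrak{sp}(\infty)$. Ideals of finite type had been classified by Zhilinskii (see [PP1, §§6–7]). The description of all ideals was thereby reduced to these three Lie algebras, for which the following was known.

- The associated varieties of all ideals, and all integrable ideals, were determined in [PP1], the latter using Zhilinskii's work.
- The lattices of ideals for $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ are isomorphic [PP3].
- The primitive ideals were classified for $\mathfrak{sl}(\infty)$ over uncountable fields in [PP4], following [PP2]. Fadeev [Fa] classified them for $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ over $\mathbb C$.

These results describe an arbitrary ideal only up to its radical. The survey [PP3, §1] conjectures that there are only countably many ideals, and lists the following open problems.

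- (a) Are all ideals of $U(\mathfrak{sl}(\infty))$ and $U(\mathfrak o(\infty))$ integrable?
- (b) Is the lattice of ideals Noetherian? This is already asked in [PP1, §7].
- (d) Is $I=I^2$ for every ideal, or at least for every integrable ideal?

To my knowledge these questions have remained open.

### New results

Let $\mathfrak g=\bigcup_{N\ge3}\mathfrak g_N$, where $\mathfrak g_N=\mathfrak{sl}_N$, $\mathfrak o_{2N+1}$ or $\mathfrak{sp}_{2N}$. We call these types A, B and C. Put $U=U(\mathfrak g)$, and let $V$ be the natural module. Let $\Omega$ be the symmetric algebra $S(V)$ in types A and B, and the highest weight oscillator (Shale–Weil) module $\mathbb F[q_1,q_2,\dots]$ in type C.

**Theorem 1.** Every nonzero ideal of $U$ has the form
$$I=\bigcap_{s=0}^{r}\operatorname{Ann}_U\big(\Omega^{\otimes s}\otimes U/Q_s\big),$$
where $Q_0,\dots,Q_r$ are ideals of finite type.

**Theorem 2.**

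1. In types A and B, every ideal of $U$ is integrable.
2. The ideals of $U$ satisfy the ascending chain condition, and there are countably many of them.
3. $IJ=I\cap J$ for all ideals $I,J$. In particular $I^2=I$, and the lattice of ideals is distributive.
4. Every prime ideal is primitive. Every proper ideal is the intersection of a unique finite set of pairwise incomparable primitive ideals.

Thus ideals correspond bijectively to finite antichains of primitive ideals. By [PP3, PP4, Fa], the nonzero primitive ideals over $\mathbb C$ are the annihilators of the modules
$$S(V)^{\otimes x}\otimes\Lambda(V)^{\otimes y}\otimes V_\alpha\otimes M\qquad(x,y\ge0).$$
Here $V_\alpha$ is the simple tensor module of a partition $\alpha$. In type A, $M$ is the restricted dual of some $V_\beta$. In type B it is trivial or a spinor module, and in type C it is trivial or $\Omega$. Our proofs do not use this classification.

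### Method

Inverting a long root vector splits off a Weyl algebra (§3). By induction, this determines an ideal $I$ up to a larger ideal $P$ such that $P/I$ is finite-dimensional at each level $N$. The main difficulty is to show that $I$ is then the intersection of $P$ with an ideal of finite type. In §4 we reduce this to showing that the local equations of the central support of $P$ are generated by multiples of simple coroots. In §5 we identify that support locally with a subspace arrangement and prove the required statement.

## 2. Preliminaries

Write $U_N=U(\mathfrak g_N)$, let $Z_N$ be its centre, and put $I_N=I\cap U_N$.

Every ideal is stable under the group $G$ generated by the automorphisms $\exp\operatorname{ad}x$, for root vectors $x$. For a set $T$ of at least three positive integers, let $\mathfrak g_T$ be the standard subalgebra whose roots involve only the $\varepsilon_i$ with $i\in T$. The order-preserving isomorphism $\mathfrak g_{|T|}\to\mathfrak g_T$ agrees on each finite-dimensional subalgebra with an element of $G$. It therefore identifies $I\cap U(\mathfrak g_T)$ with $I_{|T|}$, or with $I$ if $T$ is infinite.

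The annihilator of $M\otimes M'$ is the kernel of $U\to U/\operatorname{Ann}M\otimes U/\operatorname{Ann}M'$. So it depends only on the annihilators of the factors. Put
$$\Phi(I)=\operatorname{Ann}(\Omega\otimes U/I).$$
Then $\Phi$ preserves inclusions and finite intersections, and $\Phi^s(I)=\operatorname{Ann}(\Omega^{\otimes s}\otimes U/I)$.

In type C we have
$$\operatorname{Ann}(\Omega\otimes\Omega)=\operatorname{Ann}S(V).\tag{2.1}$$
Indeed, both are modules over the simple Weyl algebra of $V\otimes\mathbb F^2$, in which $\mathfrak g$ acts by quadratic elements. The second arises from the polarization given by the two isotropic lines in $\mathbb F^2$.

Weights of $\mathfrak g_N$ are words $\lambda=(\lambda_1,\dots,\lambda_N)$, taken modulo $\mathbb F(1,\dots,1)$ in type A. *Dominant* means dominant integral. We write $L(\lambda)$ for the simple highest weight module, $\chi_\lambda$ for its central character, $W$ for the Weyl group and $\rho_N$ for the half-sum of positive roots. Put
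$$Y_N(I)=\{\lambda\text{ dominant}: I_NL(\lambda)=0\},\qquad Y(I)=\bigsqcup_{N\ge 3} Y_N(I).$$
The set $Y(I)$ is closed under passing to simple constituents of restrictions. A highest weight vector of $L(\lambda)$ generates $L(\lambda|_T)$ over $\mathfrak g_T$, so $Y(I)$ is also closed under taking subwords. Subwords always have length at least three.

Let $\natural:U_N\to Z_N$ be the ad-invariant projection.

**Lemma 2.1.** Let $\mathcal X$ be a set of dominant weights of $\mathfrak g_N$, and let $A=\bigcap_{\mu\in\mathcal X}\operatorname{Ann}_{U_N}L(\mu)$.

(a) An element $u$ lies in $A$ if and only if $\natural(uU_N)\subset A$.

(b) For dominant $\lambda$, the following are equivalent: $AL(\lambda)=0$; $\chi_\lambda(A\cap Z_N)=0$; $\lambda+\rho_N$ lies in the Zariski closure of $W(\mathcal X+\rho_N)$.

*Proof.* For dominant $\mu$ we have $\chi_\mu(\natural u)=\operatorname{tr}_{L(\mu)}(u)/\dim L(\mu)$. Ideals are $\natural$-stable, and the trace form on $\operatorname{End}L(\mu)$ is nondegenerate. This gives (a) and the first equivalence in (b). The second follows from the Harish-Chandra isomorphism. ∎

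Fix the long root $\theta=\varepsilon_1-\varepsilon_2$, $\varepsilon_1+\varepsilon_2$ or $2\varepsilon_1$ in type A, B or C respectively. Let $e$ be a root vector for $\theta$, and put
$$I^{\rm sat}=\{u\in U: e^nu\in I\text{ for some }n\}.$$

**Lemma 2.2.** The set $I^{\rm sat}$ is an ideal, and $\dim (I^{\rm sat})_N/I_N<\infty$ for all $N$. An ideal has finite type if and only if it contains a power of $e$.

*Proof.* The set $I^{\rm sat}$ is an ideal because $\operatorname{ad}e$ is locally nilpotent. It is therefore $G$-stable, so every conjugate of $e$ acts locally nilpotently on the left module $I^{\rm sat}/I$. The algebra $\mathfrak g_N$ has a basis of such conjugates. By the PBW theorem, $(I^{\rm sat})_N/I_N$ is a locally finite $U_N$-module. It is finitely generated, hence finite-dimensional.

If $I$ contains a power of $e$, then $I^{\rm sat}=U$, so $I$ has finite type. The converse holds because $e$ is nilpotent on finite-dimensional modules. ∎

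The *width* of a dominant weight is $\lambda_1-\lambda_N$ in type A, and $\lambda_1$ in types B and C. By $\mathfrak{sl}_2$-theory, a family of dominant weights of arbitrary lengths has bounded width if and only if a single power of $e$ kills all the corresponding modules.

Weights of bounded width are nonincreasing words in a finite alphabet, after normalizing $\lambda_N=0$ in type A. Dickson's lemma, applied to the multiplicities of the letters, gives:

(D) In any infinite sequence of dominant weights of bounded width, some term is a subword of a later term.

The next lemma is implicit in Zhilinskii's classification. We give a direct proof.

**Lemma 2.3.**

(a) Ideals of finite type satisfy the ascending chain condition.

(b) Let $Q$ have finite type. For all sufficiently large $m$ and all $n\ge m$, a dominant weight lies in $Y_n(Q)$ if and only if all its subwords of length $m$ lie in $Y_m(Q)$. In particular, there are countably many ideals of finite type.

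(c) For such $m$ and $n\ge3m$, the following changes of one coordinate by an integer preserve $Y_n(Q)$, provided the result is dominant:

- in types B and C, decreasing any coordinate;
- in type A, decreasing $\nu_k$ with $k\le n-m$, or increasing $\nu_k$ with $k>m$.

*Proof.* The algebras $U_N/Q_N$ are semisimple, so $Y(Q)$ determines $Q$. By Lemma 2.2, $Y(Q)$ has bounded width.

(a) Given a strictly increasing chain $Q^1\subset Q^2\subset\cdots$, choose $\lambda^i\in Y(Q^i)\setminus Y(Q^{i+1})$. This sequence contradicts (D).

(b) Consider the dominant weights outside $Y(Q)$ that are minimal under the subword order. Each one of length at least four has the same width as one of its proper subwords. So these have bounded width, and by (D) there are finitely many. Take $m\ge3$ at least as large as all their lengths. Then $Q$ is determined by $m$ and the finite set $Y_m(Q)$.

(c) The classical branching rules show that a dominant weight $\kappa$ of length $m$ occurs in the restriction of $L(\nu)$ in the following cases. In type A, it occurs if $\nu_j\ge\kappa_j\ge\nu_{j+n-m}$ for $j\le m$, with integer representatives. In types B and C, with $n\ge3m$, it occurs if $\nu_j-\kappa_j\in\mathbb Z_{\ge0}$ for $j\le m$.

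Let $\nu'$ result from $\nu\in Y_n(Q)$ by a permitted change. Any subword $\kappa$ of $\nu'$ of length $m$ satisfies $\nu'_j\ge\kappa_j\ge\nu'_{j+n-m}$. Hence it occurs in $L(\nu)$. Now apply (b). ∎

## 3. Removing one oscillator factor

Let $\mathfrak g'=\mathfrak g_{\{3,4,\dots\}}$ in types A and B, and $\mathfrak g'=\mathfrak g_{\{2,3,\dots\}}$ in type C. Let $\sigma:\mathfrak g\to\mathfrak g'$ be the shift isomorphism.

Let $H\subset\mathfrak g$ be the $1$-eigenspace of $\operatorname{ad}\theta^\vee$. The bracket $H\times H\to\mathbb Fe$ is a nondegenerate $\mathfrak g'$-invariant symplectic form. Via $\sigma$, the module $H$ is $V\oplus V_*$ in type A, $V\oplus V$ in type B, and $V$ in type C. Here $V_*$ is the restricted dual. In types A and B the two summands are Lagrangian.

The element $e$ is central in $\mathfrak j=\mathfrak g'\oplus H\oplus\mathbb Fe$. We use the classical splitting of a Heisenberg algebra from such a semidirect product.

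Choose a basis $p_i,q_i$ of $H$ consisting of root vectors, with $[p_i,q_j]=\delta_{ij}e$ and all other brackets zero. In types A and B, let the $q_i$ span a summand $V$. The elements $q_i$ and $e^{-1}p_i$ generate a Weyl algebra $\mathcal D$, which is simple with centre $\mathbb F$.

Each $X\in\mathfrak g'$ acts on $H$ by a finitary symplectic matrix. So there is a unique symmetrized quadratic element $\omega(X)\in e^{-1}S^2(H)$ with $[\omega(X),h]=[X,h]$ for all $h\in H$. The map $\omega$ is a Lie homomorphism. Hence
$$\iota(X)=\sigma X-\omega(\sigma X)\qquad(X\in\mathfrak g)$$
is a Lie homomorphism whose image commutes with $H$ and $e$. By the PBW theorem, $\iota$ is injective on $U$, and
$$U(\mathfrak j)[e^{-1}]=\mathbb F[e^{\pm1}]\otimes\mathcal D\otimes\iota(U).\tag{3.1}$$
If $u$ has weight $\gamma$ in the root lattice, then $\iota(u)$ has weight $\sigma(\gamma)$.

For an ideal $I$ of $U$, define the ideal
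$$\partial I=\{u\in U: e^n\iota(u)\in I\cap U(\mathfrak j)\text{ for all large }n\}.$$

**Proposition 3.1.** We have $I^{\rm sat}=\Phi(\partial I)$. If $I\ne0$, then $\partial^sI=U$ for some $s$.

*Proof.* Since $\mathcal D$ is central simple, the ideal $(I\cap U(\mathfrak j))[e^{-1}]$ of (3.1) is the tensor product of $\mathcal D$ with an ideal of $\mathbb F[e^{\pm1}]\otimes\iota(U)$. The latter is graded by $\operatorname{ad}\theta^\vee$, with $e$ in degree $2$ and $\iota(U)$ in degree $0$. Therefore
$$\big(U(\mathfrak j)/(I\cap U(\mathfrak j))\big)[e^{-1}]=\mathbb F[e^{\pm1}]\otimes\mathcal D\otimes U/\partial I.\tag{3.2}$$

An element $u$ lies in the ideal $I^{\rm sat}$ if and only if $\sigma(u)$ does. This holds if and only if $\sigma(u)$ vanishes in (3.2). Since $\sigma(u)$ is homogeneous of degree $0$, its vanishing can be tested after setting $e=1$. So $I^{\rm sat}$ is the kernel of the homomorphism
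$$U\to\mathcal D\otimes U/\partial I,\qquad X\mapsto\omega(\sigma X)|_{e=1}\otimes1+1\otimes X.$$
The algebra $\mathcal D$ acts faithfully on $\Omega$, and $X\in\mathfrak g$ acts there as $\omega(\sigma X)|_{e=1}$. No scalar twist can occur, since $\mathfrak g$ is perfect. This proves the first assertion.

Iterating gives $I\subset\Phi^s(\partial^sI)$. Choose $N$ with $I_N\ne0$. The $\mathfrak g_N$-module $S(V)^{\otimes k}$ is faithful over $U_N$ for $k\ge N$, because its highest weights are Zariski dense. Using (2.1) in type C, we see that $\Omega^{\otimes 2N}$ is faithful over $U_N$.

If $M$ is any nonzero module, $\Omega^{\otimes2N}\otimes M$ therefore has the same annihilator in $U_N$ as $U_N\otimes M$. The latter is a nonzero free module. Hence $U/\partial^{2N}I=0$. ∎

The *depth* of a nonzero ideal $I$ is the least $s$ with $\partial^sI=U$.

## 4. A criterion in finite rank

Fix $N$, the standard decomposition $\mathfrak g_N=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$, and a dominant weight $\lambda$.

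Let $(\mathcal O,\mathfrak m)$ be the completed local ring of $\mathfrak h^*$ at $\lambda$. We write points of $\mathfrak h^*$ as $\lambda+x$. For a simple root $\alpha$, let $x_\alpha\in\mathfrak m$ be the linear function $\langle x,\alpha^\vee\rangle$.

Since $\lambda+\rho_N$ is regular, the Harish-Chandra map $Z_N\to S(\mathfrak h)$ is étale at $\lambda$. It identifies $\mathcal O$ with the completion of $Z_N$ at $\ker\chi_\lambda$. For an ideal $A\subset U_N$, put
$$\widehat A=A\otimes_{Z_N}\mathcal O\ \subset\ \widehat U=U_N\otimes_{Z_N}\mathcal O.$$
Then $\widehat A\cap\mathcal O=(A\cap Z_N)\mathcal O$.

The deformed Verma module $\Delta=U_N\otimes_{U(\mathfrak h\oplus\mathfrak n)}\mathcal O$ is a $\widehat U$-module with generator $v=1\otimes1$. Its reduction modulo $\mathfrak m$ is the Verma module $M(\lambda)$. We need the deformed form of a theorem of Bernstein and Gelfand [BG].

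**Lemma 4.1.** Every submodule of $\Delta$ equals $\mathfrak a\Delta$ for some ideal $\mathfrak a$ of $\widehat U$. If $\mathfrak a$ is an ideal and $E\subset\widehat U$ is a finite-dimensional ad-submodule with $E\Delta\subset\mathfrak a\Delta$, then $E\subset\mathfrak a$. In particular,
$$\mathfrak a\Delta\cap\mathcal Ov=(\mathfrak a\cap\mathcal O)v.$$

*Proof.* Let $\mathcal C$ be the integral deformed BGG category. Its objects are the finitely generated $U_N\otimes\mathcal O$-modules that are locally $\mathfrak n$-nilpotent and are direct sums of weight spaces of integral weights $\mu$. On the $\mu$-weight space, $h\in\mathfrak h$ acts by $\mu(h)+\langle x,h\rangle\in\mathcal O$.

We use the following standard facts, where $E$ ranges over finite-dimensional modules.

- The modules $E\otimes\Delta$ are projective in $\mathcal C$. The $\mathcal O$-module $\operatorname{Hom}(E\otimes\Delta,\Delta)$ is free of finite rank, with reduction $\operatorname{Hom}(E\otimes M(\lambda),M(\lambda))$ [So, Fi].
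- Each simple highest weight module of integral highest weight is a quotient of some $E\otimes M(\lambda)$. The map $\operatorname{Hom}_{\mathfrak g_N}(E,U_N/U_N\ker\chi_\lambda)\to\operatorname{Hom}(E\otimes M(\lambda),M(\lambda))$ is bijective [BG].
- The $Z_N$-module $\operatorname{Hom}_{\mathfrak g_N}(E,U_N)$ is free of finite rank [Ko].

By Nakayama's lemma, the action map
$$\operatorname{Hom}_{\mathfrak g_N}(E,\widehat U)\to\operatorname{Hom}_{\mathcal C}(E\otimes\Delta,\Delta)\tag{4.1}$$
is bijective. Objects of $\mathcal C$ are Noetherian, and simple objects are killed by $\mathfrak m$. So every object is a quotient of some $E\otimes\Delta$. By (4.1), every submodule of $\Delta$ is $E_0\Delta$ for an ad-submodule $E_0\subset\widehat U$. Take $\mathfrak a=E_0\widehat U$.

Suppose $E\Delta\subset\mathfrak a\Delta$. Then $E\Delta\subset E'\Delta$ for a finite-dimensional ad-submodule $E'\subset\mathfrak a$. By projectivity, $E\otimes\Delta\to\Delta$ lifts to $E'\otimes\Delta$. By (4.1) for $(E')^*\otimes E$, the lift comes from a map $E\to E'\otimes\widehat U$. Injectivity of (4.1) now gives $E\subset E'\widehat U\subset\mathfrak a$.

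The last assertion is the case $E=\mathbb Ff$ with $f\in\mathcal O$. ∎

**Proposition 4.2.** Let $I\subset P$ be ideals of $U_N$ with $\dim P/I<\infty$. Suppose $\widehat P=\widehat A$ for an ideal $A$ as in Lemma 2.1. Put $J=\widehat P\cap\mathcal O$. Let $J^\circ$ be the ideal generated by those elements of $J$ that are divisible by $x_\alpha$ for some simple root $\alpha$.

If every polynomial of degree at most $d$ in $J$ lies in $J^\circ$, then every element of $P$ of PBW degree at most $d$ lies in $\widehat I$.

*Proof.* **Step 1. If an ideal $\mathfrak a\subset\widehat U$ satisfies $\mathfrak a\cap\mathcal O\subset J$, then $\mathfrak a\subset\widehat P$.**

Let $B$ be an isotypic component of the adjoint module $U_N/A$. Let $b_1,\dots,b_k$ generate the component of the dual type over $Z_N$. By Lemma 2.1(a), the map
$$B\to\big(Z_N/(A\cap Z_N)\big)^k,\qquad a\mapsto(\natural(ab_j))_j$$
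is injective. It remains injective after the flat base change $Z_N\to\mathcal O$. The ideal $\mathfrak a$ is the sum of its isotypic components, and $\natural(\mathfrak a)\subset\mathfrak a\cap\mathcal O\subset J$. The claim follows.

**Step 2. The module $X=\widehat P\Delta/\widehat I\Delta$ is a sum of copies of $L(\lambda)$, and $\mathfrak mX=0$.**

Since $\dim P/I<\infty$, the module $X$ is locally finite over $\mathfrak g_N$, hence semisimple. Elements of $Z_N\setminus\ker\chi_\lambda$ act invertibly on it, so its simple summands are all $L(\lambda)$. Finally, $\ker\chi_\lambda$ generates $\mathfrak m$.

**Step 3. $J^\circ v\subset\widehat I\Delta$.**

Suppose $x_\alpha g\in J$. Put $n=\langle\lambda,\alpha^\vee\rangle$, and let $e_\alpha,f_\alpha$ be Chevalley generators. Let $K\subset\Delta$ be the submodule generated by $w=g f_\alpha^{n+1}v$.

By the PBW theorem, $K\cap\mathcal Ov$ is generated over $\mathcal O$ by
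$$e_\alpha^{n+1}w=(n+1)!\,x_\alpha(x_\alpha+1)\cdots(x_\alpha+n)\,g\,v.$$
This is a unit multiple of $x_\alpha gv$. Write $K=\mathfrak a\Delta$ by Lemma 4.1. Then $\mathfrak a\cap\mathcal O=x_\alpha g\mathcal O\subset J$. Step 1 gives $w\in\widehat P\Delta$.

The weight $\lambda-(n+1)\alpha$ of $w$ is not a weight of $L(\lambda)$. By Step 2, $w\in\widehat I\Delta$. Hence $x_\alpha gv\in\widehat I\Delta$.

**Step 4.** Let $E$ be the space of elements of $P$ of degree at most $d$. It is ad-stable, so $E\Delta=U(\mathfrak n^-)E\,\mathcal Ov$. Thus the $\lambda$-weight space of $E\Delta$ is spanned over $\mathcal O$ by the vectors $uv$ with $u\in E$ of weight zero.

For such $u$ we have $uv=p_uv$, where $p_u$ is a polynomial of degree at most $d$. By Lemma 4.1, $p_u\in J$, so $p_u\in J^\circ$ by hypothesis. By Step 3, the image of $E\Delta$ in $X$ has zero $\lambda$-weight space. By Step 2 this image is zero. Lemma 4.1 gives $E\subset\widehat I$. ∎

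## 5. The splitting theorem

Throughout this section, $P$ is a finite intersection of ideals $\Phi^s(Q_s)$, with each $Q_s$ of finite type.

**Theorem 5.1.** Let $I\subset P$ be an ideal with $\dim P_N/I_N<\infty$ for all $N$. Then $I=P\cap Q$ for some ideal $Q$ of finite type.

### 5.1. The central support of $P$

In types A and B put $A=P$. In type C let $A$ be the intersection of the terms with $s$ even. By (2.1), in all types
$$A=\bigcap_{k=0}^r\operatorname{Ann}\big(S(V)^{\otimes k}\otimes U/R_k\big)$$
for some ideals $R_k$ of finite type.

**Lemma 5.2.** For large $N$ we have $Y_N(P)=Y_N(A)$, and $\widehat{P_N}=\widehat{A_N}$ at every dominant weight.

*Proof.* Only type C needs proof. Let $s<N$ be odd. Over $\mathfrak g_N$, the module $\Omega^{\otimes s}$ is a sum of highest weight modules whose highest weights $\mu$ have $\mu_1=-s/2$ [KV]. The module $U/Q_s$ is a sum of copies of finitely many finite-dimensional modules $L(\kappa)$.

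Each $M(\mu)\otimes L(\kappa)$ has a filtration by $\dim L(\kappa)$ Verma modules $M(\mu')$. The first coordinates of the weights $\mu'+\rho_N$ lie in a finite set $C\subset\frac12+\mathbb Z$, independent of $\mu$ and $\kappa$.

Consider the central element with Harish-Chandra image
$$\prod_{i=1}^N\prod_{a\in C}(l_i^2-a^2),$$
where $l$ denotes the highest weight plus $\rho_N$. A power of it lies in $\Phi^s(Q_s)$. It does not vanish at any dominant weight, since there all $l_i$ are integers.

Multiplying these powers over the odd $s$ gives $z\in Z_N$ with $zA_N\subset P_N\subset A_N$ and $\chi_\lambda(z)\neq0$ for all dominant $\lambda$. Both assertions follow. ∎

Let $\lambda$ be dominant of length $N$, and write $[N]=\{1,\dots,N\}$. For $S\subset[N]$ with $|S|\le r$, define the dominant weight
$$\nu(S)=(\lambda+\rho_N)|_{[N]\setminus S}-\rho_{N-|S|}.$$
Call $S$ *admissible* if $\nu(S)\in Y(R_{|S|})$. Let $\Sigma=\Sigma(\lambda)$ be the family of all subsets of admissible sets.

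Let $J_\Sigma$ be the ideal of polynomial functions of $x\in\mathfrak h^*$ that vanish on all the subspaces $\operatorname{span}(\varepsilon_i:i\in S)$ with $S\in\Sigma$. The next lemma is a local version of the description of central supports in [PP1, §7].

**Lemma 5.3.** For large $N$ and every dominant $\lambda$,
$$\widehat{P_N}\cap\mathcal O=J_\Sigma\mathcal O.$$
The polynomials in this ideal are exactly the elements of $J_\Sigma$. Moreover, $\lambda\in Y_N(P)$ if and only if an admissible set exists.

*Proof.* By Lemma 5.2 we may replace $P$ by $A$. The $\mathfrak g_N$-constituents of $S(V)^{\otimes k}$ are the $L(\tau)$ with $\tau=(t_1,\dots,t_k,0,\dots,0)$ a partition. By Lemma 2.1(b), their common annihilator is unchanged if we keep only those for which $t_1-t_2,\dots,t_{k-1}-t_k,t_k$ all exceed a given bound.

The multiplicity of $L(\tau+\mu)$ in $L(\tau)\otimes L(\kappa)$ is
$$\dim\{w\in L(\kappa)_\mu: e_\alpha^{\langle\tau,\alpha^\vee\rangle+1}w=0\text{ for all simple }\alpha\}$$
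by [PRV]. Let $\kappa$ range over the finite set $Y_N(R_k)$, and take the bound large. Then the condition on $w$ says exactly that $w$ is a highest weight vector for $\mathfrak g_{\{k+1,\dots,N\}}$. The highest weights so obtained form $Y_{N-k}(R_k)$, because $\bigoplus_\kappa L(\kappa)$ is faithful over $U_{N-k}/(R_k)_{N-k}$.

Thus $A_N$ is as in Lemma 2.1, and the Zariski closure of $W(\mathcal X+\rho_N)$ is
$$\mathcal Z=\bigcup_{k=0}^r\ \bigcup_{\nu\in Y_{N-k}(R_k)}W\cdot\{(t,\nu+\rho_{N-k}):t\in\mathbb F^k\}.$$

The words $\lambda+\rho_N$ and $\nu+\rho_{N-k}$ are strictly decreasing, and in types B and C they are positive. So the affine subspaces in this union that pass through $\lambda+\rho_N$ are exactly
$$\lambda+\rho_N+\operatorname{span}(\varepsilon_i:i\in S),\qquad S\text{ admissible}.$$
Lemma 2.1(b) gives the last assertion.

The ideal $A_N\cap Z_N$ is radical, and $Z_N\to S(\mathfrak h)$ is étale at $\lambda$. So near $\lambda$ this ideal generates the full vanishing ideal of $\mathcal Z-\rho_N$. This gives the first assertion. A polynomial in $J_\Sigma\mathcal O$ restricts to zero on each of the subspaces, so it lies in $J_\Sigma$. ∎

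### 5.2. Moving the elements of an admissible set

Choose $m$ so that Lemma 2.3(b,c) holds for all the $R_k$, and put $c=m+r+1$. From now on $N$ is large.

Suppose $i+1\in S$ and $i\notin S$. Replacing $i+1$ by $i$ decreases one coordinate of $\nu(S)$ by an integer. The position of that coordinate lies between $i-r$ and $i$. The reverse replacement increases it. By Lemma 2.3(c), admissibility is preserved by the following moves to a vacant position:

- $i+1\mapsto i$, for all $i$ in types B and C, and for $i\le N-c$ in type A;
- $i\mapsto i+1$, for $i\ge c$ in type A.

These moves also preserve $\Sigma$. Longer moves are compositions of them, obtained by shifting intervening elements one at a time. In terms of sets outside $\Sigma$, this says:

(∗) Let $T\notin\Sigma$, $i\in T$ and $j\notin T$. Then $(T\setminus\{i\})\cup\{j\}\notin\Sigma$ in the following cases: in types B and C, if $j>i$; in type A, if $i<j\le N-c$ or $c\le j<i$.

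**Lemma 5.4.** Given $d$, the following holds for all large $N$ and all $\lambda\in Y_N(P)$. Every element of $J_\Sigma$ of degree at most $d$ is a sum of elements of $J_\Sigma$, each divisible by $x_\alpha$ for some simple root $\alpha$.

*Proof.* Let $K\subset J_\Sigma$ be the ideal consisting of such sums. Since $\lambda\in Y_N(P)$, we have $\emptyset\in\Sigma$.

*Types B and C.* The ideal $J_\Sigma$ is generated by the monomials $x_T=\prod_{i\in T}x_i$ with $T\notin\Sigma$. Such a set $T$ is nonempty. Put $i=\max T$ and $x_{N+1}=0$. Then
$$x_T=\sum_{p=i}^N(x_p-x_{p+1})\,x_{T\setminus\{i\}}.$$
Each summand lies in $J_\Sigma$ by (∗), and is divisible by some $x_\alpha$. So $K=J_\Sigma$.

*Type A.* Functions on $\mathfrak h^*$ are the polynomials in $x_1,\dots,x_N$ that are invariant under simultaneous translation of all variables. Such a polynomial lies in $J_\Sigma$ if and only if each of its monomials has support outside $\Sigma$.

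Put $D=\{c,\dots,N-c\}$, and assume $|D|\ge2d$. By (∗), the symmetric group $\mathfrak S_D$ preserves $\Sigma$ and $J_\Sigma$. If $\tau$ is the transposition $(p,p+1)$, then $f-\tau f$ is divisible by $x_p-x_{p+1}$. Hence
$$f-\tau f\in K\qquad(f\in J_\Sigma,\ \tau\in\mathfrak S_D).\tag{5.1}$$
In particular, $K$ is $\mathfrak S_D$-stable.

We claim that for $T\notin\Sigma$ and any injection $j:T\to D\setminus T$,
$$g=\prod_{i\in T}(x_i-x_{j(i)})\in K.\tag{5.2}$$
By (∗), $g\in J_\Sigma$. If some $i\in T$ lies in $D$, the transposition of $i$ and $j(i)$ sends $g$ to $-g$. Then (5.1) proves the claim.

Otherwise $T$ is nonempty and disjoint from $D$. Suppose it has an element smaller than $c$; the case of an element larger than $N-c$ is symmetric. Let $i$ be the largest such element. Applying $\mathfrak S_D$, we may assume $j(i)=c$. Write $g=(x_i-x_c)g'$, so that
$$g=\sum_{p=i}^{c-1}(x_p-x_{p+1})g'.$$
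By (∗), every monomial of $x_pg'$ has support outside $\Sigma$ when $i\le p\le c$. So each summand lies in $K$, which proves (5.2).

Let $\operatorname{Av}$ denote averaging over $\mathfrak S_D$, and let $y$ be a new variable. On polynomials in $x,y$ of degree at most $d$, define a linear map by
$$\pi(x^ay^k)=\operatorname{Av}(x^ax_{j_1}\cdots x_{j_k}),$$
where $j_1,\dots,j_k$ are distinct elements of $D$ outside the support of $x^a$. The result does not depend on their choice. Expanding the products shows that, for $n\le d$,
$$\pi\Big(\prod_{k=1}^n(x_{i_k}-y)\Big)=\operatorname{Av}\prod_{k=1}^n(x_{i_k}-x_{j_k}).\tag{5.3}$$
Here the $i_k$ may repeat, and the $j_k$ are distinct elements of $D\setminus\{i_1,\dots,i_n\}$. If $\{i_1,\dots,i_n\}\notin\Sigma$, the product on the right is a multiple of a polynomial (5.2). In that case (5.3) lies in $K$.

Now let $f\in J_\Sigma$ have degree at most $d$. Translation invariance gives
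$$\operatorname{Av}f=\pi(f)=\pi\big(f(x_1-y,\dots,x_N-y)\big).$$
Applying (5.3) to each monomial of $f$ gives $\operatorname{Av}f\in K$. By (5.1), $f\in K$. ∎

**Lemma 5.5.** There is $m'$ such that every dominant $\lambda\notin Y_N(P)$ with $N\ge m'$ has a subword of length $m'$ that has the same width and lies outside $Y_{m'}(P)$.

*Proof.* The moves above transform any admissible set into an admissible set
$$\{1,\dots,a\}\cup\{N-b+1,\dots,N\},$$
with $b=0$ in types B and C. So, for large $N$, Lemma 5.3 says that $\lambda\in Y_N(P)$ if and only if
$$(\lambda_{a+1},\dots,\lambda_{N-b})\in Y(R_{a+b})\tag{5.4}$$
for some such pair $(a,b)$ with $a+b\le r$.

Suppose (5.4) fails for every pair. By Lemma 2.3(b), each failure is witnessed by $m$ positions. Take a set $T$ of $m'$ positions that contains all these witnesses, the first $r+1$ positions and the last $r+1$ positions. This is possible if $m'\ge m(r+1)^2+2(r+1)$. Choose $m'$ also large enough that criterion (5.4) applies at length $m'$.

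Then $\lambda|_T$ has the same width as $\lambda$, and it fails (5.4) for every pair. ∎

### 5.3. Proof of Theorem 5.1

If $\kappa\in Y_{m'}(I)\setminus Y_{m'}(P)$, then $L(\kappa)$ is a quotient of the finite-dimensional left module $P_{m'}/I_{m'}$. So there are finitely many such $\kappa$.

By Lemma 5.5, the weights in $Y_N(I)\setminus Y_N(P)$ have bounded width, uniformly for $N\ge m'$. Choose $n$ such that $e^n$ kills all the corresponding modules. Put
$$Q=I+Ue^nU.$$
This ideal has finite type by Lemma 2.2, and $I\subset P\cap Q$.

Let $u\in P\cap Q$ have PBW degree $d$. Choose $N\ge m'$ so large that the preceding lemmas apply for this $d$, and
$$u\in P_N\cap(I_N+U_Ne^nU_N).$$
The finite-dimensional module $P_N/I_N$ is the direct sum of its completions $\widehat{P_N}/\widehat{I_N}$ at dominant weights $\lambda$. It suffices to show that $u\in\widehat{I_N}$ for each $\lambda$.

If $\lambda\in Y_N(P)$, this follows from Proposition 4.2. Its hypotheses hold by Lemmas 5.2, 5.3 and 5.4.

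If $\lambda\notin Y_N(P)$, then $\widehat{P_N}=\widehat U$ by Lemma 5.3. So $\widehat U/\widehat{I_N}$ is a finite-dimensional quotient of $U_N$ with central character $\chi_\lambda$. It is either $0$ or $\operatorname{End}L(\lambda)$. In the second case $\lambda\in Y_N(I)\setminus Y_N(P)$, so $e^n$ maps to zero, and hence so does $u$.

Therefore $u\in I_N$, and $I=P\cap Q$. ∎

## 6. Proofs of the main theorems

### Proof of Theorem 1

We use induction on the depth. Depth zero means $I=U$, which has finite type.

Otherwise $\partial I$ has smaller depth, so $\partial I=\bigcap_{s=1}^r\Phi^{s-1}(Q_s)$ with each $Q_s$ of finite type. Proposition 3.1 gives $I^{\rm sat}=\bigcap_{s=1}^r\Phi^s(Q_s)$. By Lemma 2.2 and Theorem 5.1, $I=I^{\rm sat}\cap Q_0$ with $Q_0$ of finite type. ∎

In particular, every nonzero ideal satisfies
$$I=P\cap Q,\qquad P=I^{\rm sat}=\Phi(\partial I),\qquad Q\text{ of finite type}.\tag{6.1}$$

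### Proof of Theorem 2

**(1)** In types A and B, the module $\bigoplus_s\Omega^{\otimes s}\otimes U/Q_s$ is locally finite over every $\mathfrak g_N$. The zero ideal is the annihilator of $\bigoplus_sS(V)^{\otimes s}$, so it is integrable in all types.

**(2)** Countability follows from Theorem 1 and Lemma 2.3(b).

Let $0\ne I^{(1)}\subset I^{(2)}\subset\cdots$ be a chain of ideals. We use induction on the depth of $I^{(1)}$, the case of depth zero being trivial. By induction the chain $\partial I^{(k)}$ stabilizes. After discarding finitely many terms, all the $I^{(k)}$ have the same saturation $P$.

Write $I^{(1)}=P\cap Q$ as in (6.1). The modular law gives $I^{(k)}=P\cap(Q+I^{(k)})$. The ideals $Q+I^{(k)}$ have finite type, so they stabilize by Lemma 2.3(a).

**(3)** We show that $I\subset I'$ and $(I')^2\subset I$ imply $I'=I$. For $I=0$ this holds because $U$ is a domain. For $I\ne0$ we use induction on the depth, with the notation of (6.1).

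Since $e$ commutes with $\iota(U)$, we have $(\partial I')^2\subset\partial I$. By induction $\partial I'=\partial I$, so $I'\subset\Phi(\partial I')=P$. The algebra $U/Q$ is a union of semisimple algebras, so it has no nonzero nilpotent ideal. Thus $I'\subset Q$, and $I'=I$.

Since $(I\cap J)^2\subset IJ\subset I\cap J$, it follows that $IJ=I\cap J$. Distributivity follows because products distribute over sums.

**(4)** By (2) and (3), every proper ideal is a finite intersection of primes. Indeed, a maximal counterexample would not be prime, so it would be the intersection of two strictly larger ideals. In an irredundant such intersection, the primes are exactly the minimal primes over the ideal. This gives uniqueness.

Primitive ideals are prime, so it remains to show that primes are primitive. The zero ideal is prime and integrable, hence primitive [PP1, §7]. For the other primes it suffices to show that every nonzero ideal $I$ is a finite intersection of primitive ideals.

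The algebra $B=U/I$ is graded by the root lattice. Call a nonempty subset $\mathcal S\subset B$ *good* if:

- it is multiplicatively closed and consists of pairwise commuting nonzero homogeneous elements;
- whenever $a,b\in\mathcal S$ have equal weight, $at=bt$ for some $t\in\mathcal S$.

*Claim 1. Every good set is disjoint from some primitive ideal.*

Form the module of fractions $B\mathcal S^{-1}$ for the right action of $\mathcal S$. Let $\Gamma$ be the group of differences of weights of elements of $\mathcal S$.

Define a linear map $\psi:B\to B\mathcal S^{-1}$ on homogeneous elements as follows. Put $\psi(u)=ub/a$ if $\operatorname{wt}u=\operatorname{wt}a-\operatorname{wt}b$ with $a,b\in\mathcal S$, and $\psi(u)=0$ if $\operatorname{wt}u\notin\Gamma$. This is well defined because $\mathcal S$ is good. We have $\psi(ua)=\psi(u)$ for $a\in\mathcal S$, and $\psi(1)\neq0$.

So the left ideal $\sum_{a\in\mathcal S}B(1-a)$ is proper. Hence some simple module has a nonzero vector fixed by $\mathcal S$. Its annihilator is disjoint from $\mathcal S$.

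*Claim 2. There are finitely many good sets in $B$ such that every nonzero ideal of $B$ meets one of them.*

We use induction on the depth of $I$; for $I=U$ there is nothing to prove. Write $I=P\cap Q$ as in (6.1).

First consider ideals $I'\supset I$ that are not contained in $P$. Let $B_0$ be the image of $U(\mathfrak j)$ in $B$. The map from $B_0$ to its localization (3.2) has kernel $B_0\cap(P/I)$. So it is injective on $B_0\cap(Q/I)$.

For each of the good sets $\mathcal S\subset U/\partial I$ given by induction, let $\mathcal S'$ consist of the elements of $B_0\cap(Q/I)$ that map to some $e^n\otimes1\otimes a$ with $a\in\mathcal S$. For each $a$, all large $n$ occur, because $Q$ contains a power of $e$. Such an element has weight $n\theta+\sigma(\operatorname{wt}a)$, which determines both $n$ and $\operatorname{wt}a$. Hence $\mathcal S'$ is good.

If $I'\not\subset P$, then $\partial I'\ne\partial I$ by Proposition 3.1. So $\partial I'/\partial I$ meets some $\mathcal S$, and then $I'/I$ meets $\mathcal S'$.

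Next consider ideals of $B$ contained in $P/I$. Put $B_N=U_N/I_N$. The ideal $P_N/I_N$ embeds as an ideal in the semisimple algebra $U_N/Q_N$. So it contains finitely many ideals of $B_N$, and each has an identity element, which is a central idempotent of $B_N$. As $N$ varies, we obtain countably many idempotents of weight zero. Every nonzero ideal of $B$ inside $P/I$ contains a nonzero one.

Let $\mathfrak p$ be one of the finitely many minimal primes of $B$. Enumerate those of our idempotents that are not in $\mathfrak p$, if there are any, as $z_1,z_2,\dots$. Put $\eta_1=z_1$.

Given an idempotent $\eta_k\notin\mathfrak p$, use primeness to choose $N$ with $\eta_k,z_{k+1}\in B_N$ and $\eta_kB_Nz_{k+1}\not\subset\mathfrak p$. Let $z$ be the identity element of $B_Nz_{k+1}B_N$, and put $\eta_{k+1}=\eta_kz$. This is an idempotent of weight zero that lies in $Bz_{k+1}B$ and not in $\mathfrak p$.

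Since $\eta_i\eta_j=\eta_{\max(i,j)}$, the set $\{\eta_k\}$ is good. It meets every ideal that contains some $z_k$. The minimal primes of $B$ have zero intersection, so these finitely many good sets complete the proof of Claim 2.

Finally, for each good set of Claim 2 choose a primitive ideal disjoint from it, using Claim 1. The intersection of these primitive ideals meets none of the good sets, so it is zero in $B$. ∎
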